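\documentclass[aps,prd,onecolumn,nofootinbib,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact master equations and a criterion for black hole isospectrality\\ in Deser-Woodard nonlocal gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decouple the gravitational perturbations of all static, spherically symmetric vacuum black holes of the Deser-Woodard nonlocal models, for any distortion function, assuming only a positive effective gravitational coupling. For each multipole $l\geq2$ there are one axial and two polar Schr\"odinger equations. Their potentials depend on two constants: the Einstein-frame mass $m$ and a quadratic invariant $\epsilon$ of the scalar charges. A polar branch has the same transmission amplitude as the axial modes if and only if $m\epsilon=0$. The excited Schwarzschild backgrounds, which were thought to break isospectrality, all have $\epsilon=0$. Their auxiliary fields can add scalar frequencies to the polar signal, but they shift no gravitational frequency. We extend this last conclusion to excited Kerr backgrounds of any subextremal spin. As a by-product, we decouple the polar perturbations of the Fisher-Janis-Newman-Winicour and massive Ellis-Bronnikov spacetimes.
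\end{abstract}

\maketitle

\section{Introduction}

The remnant of a black hole merger relaxes by emitting gravitational waves at its quasinormal mode (QNM) frequencies \cite{Berti}. Measuring them tests the field equations in the strong-field regime. One structural prediction of general relativity (GR) is isospectrality. The axial \cite{RW} and polar \cite{Zerilli} perturbations of a Schwarzschild black hole obey different equations, yet they have the same transmission amplitude and hence the same QNMs \cite{Chandra}. A Darboux transformation is responsible \cite{GJK}, and generic changes of the potentials destroy it \cite{Cardoso}. It is therefore useful to know, within a given theory, exactly which black holes keep this property.

We address this question for the two nonlocal models of Deser and Woodard, DW-I \cite{DW1} and DW-II \cite{DW2}. Both multiply the Ricci scalar by a free function of a nonlocal quantity in order to produce cosmic acceleration. The second was introduced because the first fails solar system tests \cite{Belgacem}.

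Chen and Park \cite{CP} perturbed the Schwarzschild solution of both models. They found that excited auxiliary fields put a scalar source into the Zerilli equation, and concluded that isospectrality is then lost. They left rotating black holes open. Further static solutions were constructed in Refs.~\cite{DD1,Neves,LiZhang}. D'Agostino and De Falco estimated the axial QNMs of their solutions \cite{DD2}, and later studied both parities on a general static background \cite{DD3}. That analysis uses several approximations and ends with equations that still contain source terms. Exact Schwarzschild solutions with time-dependent auxiliary fields were recently studied in Ref.~\cite{Junior}, where the perturbation problem is listed as open.

A related problem arises in GR with a massless scalar field. Coupled polar master equations are known there \cite{JRR}. For Ellis-Bronnikov wormholes, Azad \textit{et al.} \cite{Azad} established isospectrality at zero mass. At nonzero mass their equations remained coupled, and they found numerically that the spectra differ for $l=2,3,4$.

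In this work we treat every static, spherically symmetric vacuum background without approximation. Two constants $m$ and $\epsilon$ determine the gravitational perturbations, and the polar equations decouple for all their values. Our main result is that, for each $l\geq2$ and any distortion function,
\begin{equation}
\text{a polar branch has the axial transmission amplitude}\quad\Longleftrightarrow\quad m\,\epsilon=0\,.\label{main}
\end{equation}
Thus the excitation of the auxiliary fields is not what decides the matter. The backgrounds of Ref.~\cite{CP} have $\epsilon=0$, and the source found there is removed by a shift of the master variable. For the analogous Kerr backgrounds we show that the Teukolsky frequencies are also unchanged.

Section~\ref{s2} puts DW-II in the Einstein frame, and Section~\ref{s3} describes its static solutions. The master equations are derived in Section~\ref{s4}, and the criterion \eqref{main} is proved in Section~\ref{s5}. Section~\ref{s6} deals with rotation and Section~\ref{s7} with DW-I. We conclude in Section~\ref{s8}.

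\section{Deser-Woodard-II nonlocal gravity}\label{s2}

The DW-II Lagrangian is $R[1+f(\zeta)]$, where $\zeta=\Box^{-1}(\partial\phi)^2$, $\phi=\Box^{-1}R$, and $f$ is the distortion function. With two Lagrange multipliers $\Xi$ and $\psi$, the localized vacuum action is \cite{DW2,CP}
\begin{equation}
\mathcal S=\frac1{16\pi}\int d^4x\sqrt{-g}\left[FR-\partial\Xi\cdot\partial\phi-\psi(\partial\phi)^2-\partial\psi\cdot\partial\zeta\right],\qquad F\equiv1+f(\zeta)-\Xi\,.\label{action}
\end{equation}
Newton's constant and the speed of light are set to one. We assume throughout that $F>0$ outside the black hole.

Let $\Phi^A=(\phi,\zeta,\Xi,\psi)$ and $\hat g_{\mu\nu}=Fg_{\mu\nu}$. As in any multiscalar theory \cite{DEF}, the Lagrangian becomes $\hat R-2G_{AB}\partial\Phi^A\cdot\partial\Phi^B$ up to a divergence. Here the field-space metric is
\begin{equation}
G_{AB}\,d\Phi^Ad\Phi^B=\frac{3\,dF^2}{4F^2}+\frac{d\Xi\,d\phi+\psi\,d\phi^2+d\psi\,d\zeta}{2F}\,.\label{G}
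\end{equation}
The field equations are
\begin{align}
\hat R_{\mu\nu}&=2G_{AB}\,\partial_\mu\Phi^A\partial_\nu\Phi^B\,,\label{ein}\\
\hat\nabla^\mu\!\left(G_{AB}\partial_\mu\Phi^B\right)&=\tfrac12\,\partial_AG_{BC}\,\partial\Phi^B\cdot\partial\Phi^C\,.\label{sca}
\end{align}
The metric \eqref{G} is indefinite. It degenerates where $F=6\psi$, so we write the equations without its inverse.

We will use the geodesic ansatz of Neugebauer and Kramer \cite{NK}. Let $c(\chi)$ be a geodesic of $G$,
\begin{equation}
\frac{d}{d\chi}\left(G_{AB}\dot c^B\right)=\tfrac12\,\partial_AG_{BC}\,\dot c^B\dot c^C\,,\qquad\epsilon\equiv G_{AB}\dot c^A\dot c^B=\text{constant}\,,\label{geo}
\end{equation}
where a dot means $d/d\chi$. If $\chi$ is a function on spacetime, then $\Phi=c(\chi)$ solves Eqs.~\eqref{ein} and \eqref{sca} whenever
\begin{equation}
\hat R_{\mu\nu}=2\epsilon\,\partial_\mu\chi\,\partial_\nu\chi\,,\qquad\hat\Box\chi=0\,.\label{es}
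\end{equation}
Since $G$ is indefinite, $\epsilon$ can vanish even though the auxiliary fields vary.

\section{Static spacetimes in DW-II gravity}\label{s3}

Consider a static, spherically symmetric solution whose auxiliary fields share these symmetries. We write
\begin{equation}
d\hat s^2=A(x)\left(-dt^2+dx^2\right)+r(x)^2d\Omega^2\,,\qquad d\chi=\frac{dx}{r^2}\,,
\end{equation}
and denote $d/dx$ by a prime. The tortoise coordinate $x$ is the same for $g$ and $\hat g$. The function $\chi$ is harmonic, so Eq.~\eqref{sca} is exactly Eq.~\eqref{geo}. Every such solution is therefore of the form \eqref{es}.

Define $s\equiv rr'=\dot r/r$ and $\Delta\equiv Ar^2$. The $tt$ and $\theta\theta$ components of Eq.~\eqref{es}, together with the $xx$ Einstein constraint, give
\begin{equation}
\dot A=2mA\,,\qquad\dot s=\Delta\,,\qquad\Delta=s^2+2ms-\epsilon\,,\label{bg}
\end{equation}
with $m$ a constant. In particular, $s'=A$ and $\dot\Delta=2(s+m)\Delta$. We take $\hat g$ to be asymptotically flat, with $A\to1$ as $s\to\infty$, so that $m$ is its mass. These are the known solutions of GR with a canonical or phantom scalar \cite{Fisher,JNW,Ellis,Bronnikov}.

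A black hole exterior has $-\infty<x<\infty$. Set $k^2\equiv m^2+\epsilon$, so that $\Delta=(s+m)^2-k^2$. Moving inward, $s$ decreases to the largest real zero of $\Delta$, or to $-\infty$ if there is none. We have $A=\exp(-2m\int_s^\infty ds/\Delta)$, which equals $[(s+m-k)/(s+m+k)]^{m/k}$ for $k>0$. Hence $x=\int ds/A$ reaches $-\infty$ in exactly three cases:
\begin{enumerate}
\item[(i)] $\epsilon=0$ and $m>0$. Then $\hat g$ is Schwarzschild and $s=r-2m$.
\item[(ii)] $\epsilon<0$ and $m>k\geq0$. As $x\to-\infty$, one has $s\to k-m$, $A\to0$ and $r^2\simeq2(m-k)|x|$.
\item[(iii)] $k^2<0$, with any $m$. As $x\to-\infty$, $A$ tends to a positive constant and $r^2\simeq Ax^2$.
\end{enumerate}
We treat all three, and impose no regularity on the auxiliary fields at the horizon. The physical metric $g=\hat g/F$ can look quite different from $\hat g$. In case (iii), for instance, $F\propto x^2$ at $x\to-\infty$ gives the $AdS_2\times S^2$ throat of an extremal horizon.

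Each pair $(m,\epsilon)$, with any smooth positive $F(\chi)$, occurs for some $f$. This follows by the reconstruction method of Ref.~\cite{DD1}. First solve $\Box\phi=R$, and then $\Box\zeta=(\partial\phi)^2$, which reads $d(\dot\zeta/F)/d\chi=\dot\phi^2/F$. If $\dot\zeta<0$ at infinity, then $\dot\zeta<0$ everywhere. Setting $\dot\Xi=-2\psi\dot\phi$ solves the equation for $\Xi$, and $G_{AB}\dot c^A\dot c^B=\epsilon$ becomes a regular linear first-order equation for $\psi$. Finally, $f=F-1+\Xi$ defines a function of $\zeta$. The remaining scalar equation follows from the Bianchi identity, because $\dot\zeta\neq0$.

\section{Black hole perturbations}\label{s4}

Gravitational waves are described by the Weyl tensor $C^\mu{}_{\nu\rho\sigma}$, which is the same for $g$ and $\hat g$. We therefore study $\delta\hat g_{\mu\nu}$. The master variable of Ref.~\cite{CP} is also built from this perturbation.

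\subsection{A closed subsystem}

In this subsection the background is any solution of the form \eqref{es}, with $d\chi\neq0$ on a dense set. No symmetry is assumed. For an arbitrary perturbation of the four scalars, define
\begin{equation}
U\equiv G_{AB}\,\dot c^A\,\delta\Phi^B\,.\label{U}
\end{equation}
Direct variation gives
\begin{equation}
\delta\!\left(G_{AB}\partial_\mu\Phi^A\partial_\nu\Phi^B\right)=2\,\partial_{(\mu}\chi\,\partial_{\nu)}U+\left[\partial_CG_{AB}\dot c^A\dot c^B-2\frac{d}{d\chi}\left(G_{CA}\dot c^A\right)\right]\delta\Phi^C\,\partial_\mu\chi\,\partial_\nu\chi\,.
\end{equation}
The bracket vanishes by Eq.~\eqref{geo}. We obtain
\begin{equation}
\delta\hat R_{\mu\nu}=4\,\partial_{(\mu}\chi\,\partial_{\nu)}U\,,\qquad\hat\Box U+\epsilon\,(\delta\hat\Box)\chi=0\,.\label{closed}
\end{equation}
The second equation follows from the first, since the linearized Bianchi identity states that its left-hand side times $\partial_\nu\chi$ vanishes. The distortion function has dropped out. The three other scalar combinations affect only the conformal factor of $g$.

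Conversely, for $\epsilon\neq0$ every solution of Eq.~\eqref{closed} extends to a solution of the full linearized theory. One takes $\delta\Phi=\dot c\,\delta\chi$ with $\delta\chi=U/\epsilon$, which is the linearization of the ansatz $\Phi=c(\chi)$. For $\epsilon=0$ the same ansatz extends every solution with $U=0$, provided that $\delta\chi$ solves
\begin{equation}
\hat\Box\,\delta\chi=-(\delta\hat\Box)\chi\,.\label{lift}
\end{equation}
This wave equation can always be solved on a globally hyperbolic exterior. Whether solutions with $\epsilon=0$ and $U\neq0$ occur depends on the background. They are absent, for example, if $\dot c=0$.

We now return to the static backgrounds. We take $l\geq2$, the time dependence $e^{-i\omega t}$ with $\omega\neq0$, and $n\equiv(l-1)(l+2)/2$.

\subsection{Axial perturbations}

Scalars have no axial perturbation, and the gauge-invariant axial stress vanishes. The Gerlach-Sengupta equation \cite{GS} on the $(t,x)$ plane is then $\hat\nabla_a[r^{-2}\hat\nabla^a(r\Psi)]=2n\Psi/r^3$. Using $r''/r=(\Delta-s^2)/r^4$, it becomes
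\begin{equation}
\Psi''+\left(\omega^2-V_{\rm ax}\right)\Psi=0\,,\qquad V_{\rm ax}=\frac{(2n-1)\Delta+3s^2}{r^4}\,.\label{axial}
\end{equation}
For $\epsilon=0$ this is the Regge-Wheeler equation.

\subsection{Polar perturbations}

We work in the Regge-Wheeler gauge and suppress the common factor $Y_{l0}\,e^{-i\omega t}$. The trace-free angular equation equates the two diagonal amplitudes, so that
\begin{equation}
\delta\hat g_{tt}=\delta\hat g_{xx}=AH\,,\qquad\delta\hat g_{tx}=-i\omega\Delta B\,,\qquad\delta\hat g_{\theta\theta}=\frac{\delta\hat g_{\varphi\varphi}}{\sin^2\theta}=r^2K\,.
\end{equation}
Let $w\equiv\omega^2r^4$, for which $\dot w=4sw$. The $t\theta$, $x\theta$ and $tx$ components of Eq.~\eqref{closed}, and the equation for $U$, are
\begin{align}
\dot B&=H+K-2(s+m)B\,,\label{p1}\\
\dot H&=\dot K-2mH-wB+4U\,,\label{p2}\\
\dot K&=(m-s)K+sH+(n+1)\Delta B-2U\,,\label{p3}\\
\ddot U&=\left[2(n+1)\Delta+4\epsilon-w\right]U-2\epsilon mH\,.\label{p4}
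\end{align}
Equation \eqref{p2} has been used to simplify Eq.~\eqref{p4}. After elimination of the metric derivatives, the $xx$ Einstein equation is the constraint
\begin{equation}
\mathcal C\equiv(n\Delta+3ms)H+\left[w+m(m-s)-n\Delta\right]K+\left[(n+1)m\Delta-sw\right]B-2\dot U-2(2s+m)U=0\,.\label{C}
\end{equation}
The angular and time components of the Bianchi identity imply the remaining Einstein equations. Equations \eqref{p1}--\eqref{p4} also give $\dot{\mathcal C}=(2s+m)\mathcal C$, so the constraint is preserved. The solutions thus form a four-dimensional space, and they are analytic throughout the exterior.

To decouple this system, let $z$ be a root of the quadratic
\begin{equation}
D(s)\equiv n\Delta(s)+3ms-\epsilon=ns^2+(2n+3)ms-(n+1)\epsilon\,.
\end{equation}
The two roots, which may be complex, are
\begin{equation}
z_\pm=\frac{-(2n+3)m\pm\sqrt{(2n+3)^2m^2+4n(n+1)\epsilon}}{2n}\,.\label{roots}
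\end{equation}
We introduce the abbreviations
\begin{equation}
u=s-z\,,\qquad p=\Delta/u\,,\qquad\gamma=p-s-2m\,,\qquad\tau=p+s-m\,.
\end{equation}
For any $z$ they satisfy
\begin{equation}
\dot p=p(2s+2m-p)\,,\qquad\dot\gamma=p(z-\gamma)\,,\qquad s\gamma=zp-\epsilon\,,\qquad u\gamma=zu+\Delta(z)\,,\label{id1}
\end{equation}
where $\Delta(z)=z^2+2mz-\epsilon$. The condition $D(z)=0$ is equivalent to $(n+1)\Delta(z)=z(z-m)$. Together with $D(s)=u[ns+nz+(2n+3)m]$, it gives
\begin{equation}
(n+1)u\gamma=z(nu+s-m)\,,\qquad\gamma D(s)=nz\Delta+\epsilon(s-m)\,.\label{id2}
\end{equation}

Now define
\begin{equation}
\Theta\equiv U+\tfrac12\gamma K-\tfrac12zpB\,,\qquad\Pi\equiv2\dot U+2(2s+m)U-\epsilon H+nz\Delta B\,.\label{Theta}
\end{equation}
By Eqs.~\eqref{p1}, \eqref{p3}, \eqref{id1} and \eqref{id2},
\begin{equation}
2\dot\Theta=2\dot U-2\gamma U-\epsilon H-\gamma\tau K+zp(\tau+nu)B\,.
\end{equation}
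Since $\tau-\gamma=2s+m$, this says that
\begin{equation}
\dot\Theta+\tau\Theta=\tfrac12\Pi\,.\label{first}
\end{equation}
Next, Eqs.~\eqref{p1}--\eqref{p4} give
\begin{align}
\dot\Pi={}&2(2s+m)\dot U+\left[4(n+2)\Delta+6\epsilon-2w\right]U+\left[nz\Delta-\epsilon(s+2m)\right]H\nonumber\\
&+\left[nz\Delta+\epsilon(s-m)\right]K+\epsilon\left[w-(n+1)\Delta\right]B\,.
\end{align}
Put $X\equiv2n\Delta+4ms-m^2-\epsilon$. The coefficients of the five fields in $\dot\Pi-\tau\Pi-\gamma\,\mathcal C$ are
\begin{align}
\dot U:&\quad2(2s+m-\tau+\gamma)=0\,,\nonumber\\
H:&\quad n\Delta(z-\gamma)+\epsilon p-3mzp=-pD(z)=0\,,\nonumber\\
U:&\quad4(n+2)\Delta+6\epsilon-2(2s+m)^2-2w=2(X-w)\,,\nonumber\\
K:&\quad\gamma\left[D(s)+n\Delta-m(m-s)-w\right]=\gamma(X-w)\,,\nonumber\\
B:&\quad zpw-p\left[(n+1)\epsilon u+nz\tau u+(n+1)mu\gamma\right]=-zp(X-w)\,.
\end{align}
In the last line we used Eq.~\eqref{id2}, $\tau u=\Delta+u(s-m)$ and $(n+1)\epsilon=z[nz+(2n+3)m]$. These reduce the bracket to $z[2n\Delta+4ms-m^2-n\Delta(z)-3mz]=zX$. Therefore, when $\mathcal C=0$,
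\begin{equation}
\dot\Pi-\tau\Pi=2(X-w)\Theta\,.\label{second}
\end{equation}

Equations \eqref{first} and \eqref{second} close on $\Theta$ and $\Pi$. Eliminating $\Pi$ gives $\ddot\Theta=(X+\tau^2-\dot\tau-w)\Theta$, where $X+\tau^2-\dot\tau=2n\Delta+2p(p-2m)$. Setting $\Psi_\pm=r\Theta$ for $z=z_\pm$, we arrive at the two polar master equations
\begin{equation}
\Psi_\pm''+\left(\omega^2-V_\pm\right)\Psi_\pm=0\,,\qquad V_\pm=\frac{(2n+1)\Delta-s^2+2p_\pm(p_\pm-2m)}{r^4}\,,\qquad p_\pm=\frac{\Delta}{s-z_\pm}\,.\label{polar}
\end{equation}
They play the same role as Moncrief's two polar equations for the Reissner-Nordstr\"om black hole \cite{Moncrief}. Their relation to the axial equation is simple. Let
\begin{equation}
\Lambda\equiv\left(\ln\frac ur\right)'=\frac{p-s}{r^2}\,,\qquad\text{so that}\qquad r^4\Lambda'=2mp-p^2-\Delta+2s^2\,.\label{Lam}
\end{equation}
Comparison with Eq.~\eqref{axial} shows that
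\begin{equation}
V_\pm=V_{\rm ax}-2\Lambda_\pm'\,.\label{rel}
\end{equation}

No solutions are lost or gained in this reduction. For $z_+\neq z_-$,
\begin{equation}
\Pi_+-\Pi_-=n(z_+-z_-)\Delta B\,,\qquad\Theta_+-\Theta_-=\frac{n(z_+-z_-)\Delta}{2D(s)}\,(K-sB)\,.
\end{equation}
These determine $B$ and $K$, after which Eqs.~\eqref{Theta} and \eqref{p1} determine $U$ and $H$. The map to $(\Psi_+,\Psi_-)$ is an injection between four-dimensional spaces, and hence a bijection.

The roots can coincide in case (iii). For general $z$, the error terms in Eqs.~\eqref{first} and \eqref{second} are multiples of $D(z)$, so at a double root these equations may be differentiated in $z$. The pair $(\Theta,\partial_z\Theta)$ then replaces $(\Theta_+,\Theta_-)$ and obeys a triangular system with the single potential $V_+=V_-$.

A real root $z$ may lie in the range of $s$, and the potential then has a double pole. This singularity is only apparent. By the bijection, every solution of Eq.~\eqref{polar} is obtained from analytic fields through Eq.~\eqref{Theta}, so it is meromorphic there. We may pass around the pole on either side.

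\section{Isospectrality}\label{s5}

For each master equation, take the solution that behaves as $e^{i\omega x}$ at $x\to+\infty$. For ${\rm Im}\,\omega>0$ it behaves as $e^{i\omega x}/T(\omega)$ at $x\to-\infty$. The function $T$ is the transmission amplitude, and the QNMs are the poles of its analytic continuation. We call two equations isospectral if they have the same $T$. This is the property that Chandrasekhar proved in GR \cite{Chandra}.

The analysis rests on the function
\begin{equation}
\vartheta\equiv V_{\rm ax}-\Lambda'-\Lambda^2=\frac{2\Delta}{r^4}\left(n+1+\frac{z-m}{u}\right),\label{vth}
\end{equation}
whose explicit form follows from Eqs.~\eqref{axial} and \eqref{Lam}.

\subsection{The case $m\epsilon=0$}

We can write
\begin{equation}
\vartheta=\frac{2A\left[(n+1)s-nz-m\right]}{r^2u}\,,\qquad\Lambda=\frac{(2m+z)s-\epsilon}{r^2u}\,.
\end{equation}
In two situations $\vartheta=2\kappa\Lambda$ with a constant $\kappa$:
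\begin{itemize}
\item For $\epsilon=0$ and $z=z_-=-(2n+3)m/n$, we have $Ar=s$ and $\kappa=-n(n+1)/(3m)$.
\item For $m=0$ and either root, we have $A=1$, $nz^2=(n+1)\epsilon$ and $\kappa=(n+1)/z$.
\end{itemize}
In both, $u$ has no real zero in the exterior, and $\Lambda\to0$ at both ends. With $W=\Lambda+\kappa$,
\begin{equation}
V_{\rm ax}=W^2+W'-\kappa^2\,,\qquad V_{\rm ax}-2\Lambda'=W^2-W'-\kappa^2\,.
\end{equation}
Thus $\Psi\mapsto\Psi'-W\Psi$ sends axial solutions to polar ones. It multiplies $e^{i\omega x}$ by the same factor $i\omega-\kappa$ at both ends, so the transmission amplitudes agree. This proves the ``if'' part of Eq.~\eqref{main}. The first situation is Chandrasekhar's transformation, and the second recovers the degeneracy found in Ref.~\cite{Azad}.

\subsection{The case $m\epsilon\neq0$}

We are now in case (ii) or (iii). We use the standard expansion \cite{ZF}
\begin{equation}
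\ln T(i\eta)=-\frac1{2\eta}\int V\,dx+\frac1{8\eta^3}\int V^2dx+O(\eta^{-4})\,,\qquad\eta\to+\infty\,,\label{ZF}
\end{equation}
which holds for smooth potentials that are integrable together with their derivatives. Its coefficients are Korteweg-de Vries integrals, whose use as tests of isospectrality is discussed in Refs.~\cite{Chandra,LS}.

The hypotheses hold here. In case (ii) the endpoint $s=k-m$ is not a root of $D$, because $\Delta(z)=D(z)=0$ would require $\epsilon=0$ or $\epsilon=3m^2$. The asymptotics of Section~\ref{s3} then show that the $j$th derivative of each potential is $O(|x|^{-2-j})$ at both ends. If there is an apparent pole, we integrate along a smooth path that avoids it and on which ${\rm Re}\,x$ increases. The Volterra kernel $e^{-2\eta(x'-x)}$ remains bounded by one for $x'$ to the right of $x$, so the usual proof of Eq.~\eqref{ZF} applies unchanged.

Since $\Lambda$ vanishes at both ends, Eq.~\eqref{rel} shows that the first integrals agree. For the second integrals, Eqs.~\eqref{rel} and \eqref{vth} give
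\begin{equation}
I\equiv\int\left(V_\pm^2-V_{\rm ax}^2\right)dx=-4\int\Lambda'\left(\Lambda^2+\vartheta\right)dx=-4\int\Lambda'\vartheta\,dx=-8\int A^3J\,ds\,,
\end{equation}
where, with $N=n+1$ and $b=z-m$,
\begin{equation}
J=\frac1\Delta\left(N+\frac bu\right)\left(\frac{2m}{\Delta u}-\frac1{u^2}-\frac1\Delta+\frac{2s^2}{\Delta^2}\right).
\end{equation}

Define $\mathcal D=d/ds+6m/\Delta$, so that $A^3\mathcal DQ=d(A^3Q)/ds$ for any $Q(s)$. We need
\begin{equation}
\mathcal D\frac1{\Delta u^2}=\frac{4m-2s}{\Delta^2u^2}-\frac2{\Delta u^3}\,,\qquad
\mathcal D\frac1{\Delta u}=\frac{4m-2s}{\Delta^2u}-\frac1{\Delta u^2}\,,\qquad
\mathcal D\frac1{\Delta^2u}=\frac{2m-4s}{\Delta^3u}-\frac1{\Delta^2u^2}\,.
\end{equation}
Subtracting these total derivatives leaves
\begin{equation}
J-\mathcal D\left(\frac b{2\Delta u^2}+\frac N{\Delta u}-\frac{bz}{\Delta^2u}\right)=\frac{N(\Delta+2s^2)}{\Delta^3}+\frac{2b\left[N\Delta+s^2+z(m-2s)\right]}{\Delta^3u}\,.
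\end{equation}
Because $N\Delta(z)=zb$, the square bracket equals $u[N(s+z+2m)+u]$, and the pole cancels. All boundary terms vanish. This is immediate at an end where $|s|\to\infty$. At the inner end of case (ii) it follows from $A^3/\Delta^2=A/r^4\to0$.

It remains to integrate a quadratic polynomial against the positive weight $A^3ds/\Delta^3$. Denote the total weight by
\begin{equation}
\mathcal M\equiv\int\frac{A^3ds}{\Delta^3}=\int_{-\infty}^{\infty}\frac{A\,dx}{r^6}>0\,,
\end{equation}
and averages by angle brackets. The identities $\mathcal D(1/\Delta^2)=(2m-4s)/\Delta^3$ and $\mathcal D(s/\Delta^2)=(4ms-3s^2-\epsilon)/\Delta^3$ give $\langle s\rangle=m/2$ and $\langle s^2\rangle=(2m^2-\epsilon)/3$. Hence
\begin{align}
\left\langle N(\Delta+2s^2)+2b\left[N(s+z+2m)+u\right]\right\rangle&=N(3m^2-2\epsilon)+(z-m)\left[2nz+(5n+6)m\right]\nonumber\\
&=-m\left[nz+(2n+3)m\right],
\end{align}
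where the last step uses $D(z)=0$. Since $nz+(2n+3)m=(n+1)\epsilon/z$, we have $I=8(n+1)m\epsilon\mathcal M/z$. Equation \eqref{ZF} then yields
\begin{equation}
\ln\frac{T_\pm(i\eta)}{T_{\rm ax}(i\eta)}=\frac{(n+1)\,m\,\epsilon\,\mathcal M}{z_\pm\,\eta^3}+O(\eta^{-4})\,.\label{trace}
\end{equation}
The leading term is nonzero for both branches and every $l\geq2$. This completes the proof of Eq.~\eqref{main}.

The shift of the individual frequencies can be estimated at large $l$ by the WKB method \cite{IW}. We give no error bounds for this estimate, and the proof above does not use it. All three potentials have the leading term $2n\Delta/r^4$, which peaks on the photon sphere $s=m$, of radius $r_{\rm ph}$. Since $z_\pm\to-m\pm k$, we have $\Lambda_\pm\to(m\pm k)/r^2$. Evaluating $-2\Lambda_\pm'$ at the peak gives, at fixed overtone number,
\begin{equation}
\omega_\pm^2-\omega_{\rm ax}^2\simeq\frac{4m\,(m\pm k)}{r_{\rm ph}^4}\,.\label{eik}
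\end{equation}
One of these shifts vanishes precisely when $m\epsilon=0$, in agreement with Eq.~\eqref{main}.

\subsection{Known backgrounds}

The backgrounds of Chen and Park have a Schwarzschild metric and constant $F$. Thus $\hat g$ is Ricci flat and $\epsilon=0$, whichever auxiliary fields are excited. The roots \eqref{roots} give the Zerilli potential $V_-=V_Z$ and the massless scalar potential $V_+=V_s$, with $\Psi_+=rU$.

This can be checked directly against their result. In terms of $\tilde U=2rU$, their equations are
\begin{equation}
\Psi_{\rm polar}''+\left(\omega^2-V_Z\right)\Psi_{\rm polar}=\frac{A\,(2nr+3m)}{r^2(nr+3m)^2}\,\tilde U\,,\qquad\tilde U''+\left(\omega^2-V_s\right)\tilde U=0\,.\label{CPeq}
\end{equation}
Subtracting the two potentials gives
\begin{equation}
V_s-V_Z=2(2n+3)m\,\frac{A\,(2nr+3m)}{r^2(nr+3m)^2}\,,
\end{equation}
which is a constant multiple of the source coefficient. The general solution of Eq.~\eqref{CPeq} is therefore
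\begin{equation}
\Psi_{\rm polar}=\Psi_Z+\frac{\tilde U}{2(2n+3)m}\,,\label{shift}
\end{equation}
where $\Psi_Z$ solves the homogeneous Zerilli equation. If $U$ is excited, the polar signal contains scalar QNM frequencies that the axial signal lacks, and in this sense the conclusion of Ref.~\cite{CP} stands. However, every gravitational frequency keeps its GR value and its parity degeneracy.

The black holes of Refs.~\cite{DD1,DD2,DD3} are known to first order in a parameter $\alpha$. In terms of their radial coordinate $\varrho$ and an exponent $j>1$, they can be written as
\begin{equation}
-g_{tt}=1-\frac2\varrho-\frac\alpha{\varrho^{\,j}}\,,\qquad g^{\varrho\varrho}=-g_{tt}\left[1+\alpha\left(v-\varrho\,v_{,\varrho}\right)\right],\qquad F=1+\alpha v\,,\qquad v=\frac{3^{1-j}-\varrho^{1-j}}{3-\varrho}\,.
\end{equation}
With $r=\varrho(1+\alpha v/2)$, substitution gives $A=r'=1-2m/r$ to this order, where $m=1+3^{1-j}\alpha/2$. Hence $\epsilon$ vanishes at first order. To the accuracy with which these solutions are known, their gravitational QNMs of both parities are those of a Schwarzschild black hole of mass $m$. For $\alpha=0.1$ and $j=2$ we have $m=61/60$. Dividing the Schwarzschild WKB frequency $0.3732-0.0892i$ quoted in Ref.~\cite{DD2} by $m$ gives $0.3671-0.0877i$. The axial value reported there is $0.3671-0.0878i$.

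\section{Rotating black holes}\label{s6}

Let $\hat g$ be a subextremal Kerr metric with horizons $r_\pm$, and let $c$ be a null geodesic of $G$ with $F>0$. By Eq.~\eqref{es}, any harmonic $\chi$ gives an exact solution with physical metric $\hat g/F$. One choice, which reduces to that of Section~\ref{s3} at zero spin, is
\begin{equation}
\chi=\frac1{r_+-r_-}\ln\frac{r-r_+}{r-r_-}\,.\label{chiK}
\end{equation}
Another is Jacobson's solution \cite{Jacobson}, obtained by multiplying Eq.~\eqref{chiK} by $2mr_+$ and adding $t$. It is regular on the future horizon. Excited backgrounds of this kind exist for every $f$: one may take $\psi$ linear in $\chi$ and the other fields constant \cite{Junior}.

With $\epsilon=0$, Eq.~\eqref{closed} is triangular:
\begin{equation}
\hat\Box U=0\,,\qquad\delta\hat R_{\mu\nu}=4\,\partial_{(\mu}\chi\,\partial_{\nu)}U\,.\label{tri}
\end{equation}
Solutions with $U=0$ are vacuum perturbations of Kerr. By Eq.~\eqref{lift}, every vacuum perturbation occurs. Their radiative Weyl scalars obey the homogeneous Teukolsky equation \cite{Teukolsky}. All gravitational QNMs of Kerr therefore persist with unchanged frequencies, and with the parity degeneracy that they have in GR \cite{Li}.

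For the stationary background \eqref{chiK}, consider a mode with nonzero $U$ or nonzero radiative Weyl scalars, obeying the QNM boundary conditions. If $U\neq0$, the first of Eqs.~\eqref{tri} makes its frequency a scalar QNM frequency of Kerr. If $U=0$, it is a gravitational one. No other frequencies are possible, and neither set depends on $f$ or on the strength of the excitation.

In the nonlocal theory one can say more. There the Cauchy data of the auxiliary fields belong to the definition of $\Box^{-1}$ and are not varied. Then $\delta\Phi^A$ and its first derivatives vanish on the initial surface, and by Eq.~\eqref{U} so do the data of $U$. Uniqueness for the wave equation gives $U=0$ everywhere. The linear vacuum evolution of $\hat g$ is then exactly that of GR, and even the scalar frequencies are absent from the Weyl tensor. This holds for every $\epsilon=0$ background above, including the time-dependent ones and those of Ref.~\cite{CP}.

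\section{Remarks on the DW-I model}\label{s7}

The localized DW-I Lagrangian \cite{NO} is $FR-\partial\xi\cdot\partial\phi$, with $F=1+f(\phi)-\xi$. Its Einstein frame has the form \eqref{ein}--\eqref{sca}, with
\begin{equation}
G_{AB}\,d\Phi^Ad\Phi^B=\frac{3\,dF^2}{4F^2}+\frac{d\xi\,d\phi}{2F}\,.
\end{equation}
The explicit form of $G$ entered neither Eq.~\eqref{bg} nor the perturbation analysis. The master equations \eqref{axial} and \eqref{polar}, the criterion \eqref{main} and the triangular system \eqref{tri} therefore hold for DW-I as well. They also hold for any multiscalar-tensor theory without a potential.

In particular, they apply to GR with one canonical or phantom massless scalar. The derivation of Eq.~\eqref{polar} did not use the sign of $\epsilon$, so it decouples the polar perturbations of both the Fisher-Janis-Newman-Winicour and the Ellis-Bronnikov spacetimes. Equation \eqref{trace} shows analytically that massive Ellis-Bronnikov wormholes fail to be isospectral, in the sense of Section~\ref{s5}, at every $l\geq2$.

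\section{Conclusions}\label{s8}

We have reduced the gravitational perturbations of static, spherically symmetric Deser-Woodard black holes to three Schr\"odinger equations with explicit potentials. The distortion function enters only through the constants $m$ and $\epsilon$. A polar branch shares the axial transmission amplitude exactly when $m\epsilon=0$. Otherwise the mismatch is given by Eq.~\eqref{trace}.

This changes what an isospectrality test measures in these models. A splitting of the gravitational modes would point to $m\epsilon\neq0$. Auxiliary fields that are excited along a null geodesic of field space produce no splitting, with or without rotation. At most they add scalar frequencies, and these disappear when the auxiliary Cauchy data are held fixed.

Several questions remain. For $m\epsilon\neq0$ we have proved that the transmission amplitudes differ, while the displacement of individual QNMs has been obtained only in the WKB approximation. We have not studied the multipoles $l=0,1$, or the scalar combinations that affect only the conformal factor. Both are needed for a stability analysis. Finally, we have no analog of the explicit solution \eqref{shift} for Kerr, which would give the amplitudes of the scalar frequencies in the waveform of a spinning remnant.

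\end{document}
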